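# GAUSS SUMS AND THE NUMBER OF DELTA MOVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a knot can be untied with at most as many Delta moves as there are terms in the Polyak–Viro formula for its Casson invariant, in any diagram. As a consequence, the Delta-unknotting number of every positive or almost positive knot equals its Casson invariant. In higher degree we prove a quantitative Goussarov–Habiro theorem with the optimal exponent: knots of at most $c$ crossings with the same Vassiliev invariants of degree less than $n$ are related by $O(c^n)$ $C_n$-moves. We also answer Stoimenow's question on linked pairs in positive diagrams, and prove Willerton's conjectured bound on the invariant of degree 3.

## 1. Introduction

When a knot invariant is a sum of signs, one may look for a geometric process that has one step for each term. If no terms cancel, that process should be as short as possible. We carry out this idea for the Casson invariant $v_2$, the coefficient of $z^2$ in the Conway polynomial.

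**Definition 1.1.** A knot is *positive* if some diagram of it has no negative crossing. It is *almost positive* if the least number of negative crossings in its diagrams is one.

**Definition 1.2.** Let three strands of a diagram bound a triangle, each passing over the next in cyclic order. A *Delta move* slides one strand across the opposite crossing, keeping for each pair of strands the same one on top. These moves untie every knot [Ma, MN]. The least number needed for $K$ is the *Delta-unknotting number* $u_\Delta(K)$.

Stoimenow [St1] used Gauss diagram formulas to prove that $v_2>0$ on almost positive knots. Several other results of that paper have since been strengthened. The signature of a positive link grows linearly with its genus [BDL], and almost positive links are strongly quasipositive [FLL]. These theorems do not say what $v_2$ measures; on strongly quasipositive knots it takes all integer values. Our main result gives the answer.

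**Theorem 1.1.** If $K$ is positive or almost positive, then $u_\Delta(K)=v_2(K)$.

Okada [Ok] showed that a Delta move changes $v_2$ by $\pm1$, so that
$$|v_2(K)|\le u_\Delta(K). \tag{1}$$
Nakamura, Nakanishi and Uchida [NNU] proved equality for torus knots, positive pretzel knots and closed positive 3-braids. Recently Baader and Lewark [BL] studied $u_\Delta$ by estimating the Casson invariant of positive braid knots. Theorem 1.1 determines $u_\Delta$ for all positive braid knots, and so for all algebraic knots.

We deduce it in §3 from an upper bound valid for every diagram (Theorem 3.1). That bound also strengthens the inequality $|v_2|\le c^2/8$ of Polyak and Viro [PV2].

**Theorem 1.2.** If $K$ has a diagram of $c$ crossings, then $u_\Delta(K)\le\lfloor c^2/8\rfloor$. For odd $c$, the $(2,c)$-torus knot attains this bound.

The crossing change and the Delta move are the cases $n=1,2$ of the $C_n$-moves. Goussarov [Go] and Habiro [Ha] proved that two knots are related by $C_n$-moves exactly when their Vassiliev invariants of degree less than $n$, with values in any abelian group, agree. In §4 we determine how many moves may be needed.

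**Theorem 1.3.** For each $n\ge2$ there is a constant $A_n$ with the following property. If two knots have diagrams of at most $c$ crossings and the same Vassiliev invariants of degree less than $n$, then they are related by at most $A_nc^n$ $C_n$-moves. The exponent $n$ cannot be lowered.

This is a geometric counterpart of the Lin–Wang conjecture, proved by Bar-Natan [BN2], that invariants of degree $n$ grow at most like $c^n$. It also parallels the isoperimetric inequality for nilpotent groups [GHR].

In §5 we settle two questions on the size of Gauss sums. Let $lk(D)$ be the number of intersecting pairs of chords in the Gauss diagram of $D$. Stoimenow asked whether $lk/v_2$ is unbounded on positive diagrams [St1, §5]. It is not.

**Theorem 1.4.** Every positive knot diagram satisfies $2v_2(D)\le lk(D)\le10\,v_2(D)$.

Let $v_3$ be the Vassiliev invariant of degree 3 that changes sign under mirroring and equals 1 on the positive trefoil. It is a quarter of the $v_3$ of [St1]. The following bound was conjectured by Willerton ([Wi]; see also [Oh, §2]).

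**Theorem 1.5.** If $K$ has a diagram of $c$ crossings, then $|v_3(K)|\le c(c^2-1)/24$. For odd $c$, the $(2,c)$-torus knot attains this bound.

## 2. Gauss sums

Knots and diagrams are oriented, and $w_p=\pm1$ is the sign of the crossing $p$.

**Definition 2.1.** The *Gauss diagram* of $D$ is its parametrizing circle, with one arrow for each crossing, drawn from the underpass to the overpass. Two crossings are *linked* if their arrows intersect.

Smoothing a crossing $p$ according to the orientation gives a link of two components. The crossings between the two components are exactly those linked with $p$.

**Definition 2.2.** Choose a base point on $D$ and travel from it along the knot. A crossing is *descending* if it is first met as an overpass, and *ascending* otherwise. A linked pair is *mixed* if it has one crossing of each kind. Let $X(D)$ be the set of mixed pairs whose ascending crossing is met first, and $X'(D)$ the set of the other mixed pairs.

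Thus $(p,q)\in X(D)$ if we pass, in this order, under $p$, over $q$, over $p$ and under $q$. The Polyak–Viro formula [PV1, PV2] states that, for any base point,
$$v_2=\sum_{(p,q)\in X(D)}w_pw_q=\sum_{(p,q)\in X'(D)}w_pw_q. \tag{2}$$
In particular, a positive diagram has exactly $2v_2$ mixed pairs.

For degree 3 we use Fiedler's formula ([FS]; see [St1, §2]):
$$4v_3=\sum_{(3,3)}w_pw_qw_r+\sum_{(4,2)0}w_pw_qw_r+\frac12\sum_{p,q\text{ linked}}(w_p+w_q). \tag{3}$$
The sums run over unordered triples and pairs. A triple has type $(3,3)$ if its arrows intersect pairwise. It has type $(4,2)0$ if two of its arrows are disjoint and cross the third in the same direction.

## 3. The Delta-unknotting number

**Definition 3.1.** A *finger* is a part of a knot that runs out along one side of a thin band, hooks once around another strand, and returns along the other side. Apart from the hooked strand, the knot misses the interior of the band.

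The following observation is due to Murakami and Nakanishi [MN].

**Lemma 3.1.** Passing a strand once through the band of a finger is achieved by one Delta move.

**Proof.** By sliding along the band, we may make the passage next to the hook. Draw the hook as a full twist of two vertical strands, with the finger $f$ on the left and the hooked strand $t$ on the right.

A horizontal arc that runs over $f$ and under $t$ can be moved from above the twist to below it. At one crossing this is a Reidemeister III move, and at the other it is a Delta move. Prolong the arc on the left so that it passes over the upper end of $f$, and on the right so that it passes under the lower end of $t$. After a Reidemeister II move, the prolonged arc lies behind the hook in the first position, and in front of it in the second. These positions differ by one passage through the band. $\square$

The next lemma is the main step. The self-crossings of the two components do not enter its bound.

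**Lemma 3.2.** Let smoothing the crossing $p$ of a knot diagram give the components $A$ and $B$. If $A$ passes over $B$ at $m$ crossings, then the switch of $p$ is achieved by at most $m$ Delta moves.

**Proof.** Let $K$ and $K'$ be the knots before and after the switch. Without changing the projection of $K$, place $A$ near height $-1$ and $B$ near height $1$, with two kinds of exceptions.

- At each of the $m$ crossings where $A$ is on top, $B$ drops almost vertically, passes under $A$, and rises again. This is a finger.
- At $p$, one strand runs monotonically down from $B$ to $A$, and the other runs monotonically up from $A$ to $B$.

Let $S\subset S^3$ be the sphere formed by the plane of height $0$ and the point at infinity. It meets the two strands at $p$ in nearby points $a$ and $b$. It meets the bands of the fingers in disjoint short segments $e_1,\dots,e_m$. The only points of $K\cap S$ are $a$, $b$ and the ends of these segments.

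A loop at $a$ in
$$S^*=S\setminus(\{b\}\cup e_1\cup\dots\cup e_m)$$
defines a braid in a collar of $S$, in which $a$ follows the loop and the other points stay fixed. Inserting this braid into $K$ gives a knot that depends only on the class of the loop in $\pi_1(S^*,a)$.

We can switch $p$ by passing its two strands through each other at height $0$. So $K'$ is obtained by inserting a small loop $\gamma$ around $b$.

This loop bounds two discs in $S$. The large one contains all the $e_i$ and does not contain $b$. Therefore
$$\gamma=\gamma_1\cdots\gamma_m\quad\text{in }\pi_1(S^*,a),$$
where $\gamma_i$ is a simple loop enclosing only $e_i$. Insert the $\gamma_i$ one at a time. Each insertion passes the strand of $a$ once through the band of a finger, and so is one Delta move by Lemma 3.1. $\square$

We now follow the usual derivation of (2), which makes the diagram descending.

**Theorem 3.1.** For any based diagram $D$ of a knot $K$,
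$$u_\Delta(K)\le\min\{|X(D)|,\,|X'(D)|\}.$$

**Proof.** Switch the ascending crossings in the order in which they are first met. The final diagram is descending, and so represents the unknot.

Consider the moment when $p$ is to be switched. All crossings first met before $p$ are now descending, and the others are as in $D$. Smooth $p$. Let $A$ be the component traversed between the two passages of $p$, and $B$ the component containing the base point.

Let $q$ be linked with $p$. If $q$ is first met before $p$, then it is descending and its first passage lies on $B$, so $B$ is on top. Otherwise its first passage lies on $A$, and $A$ is on top exactly if $q$ is descending in $D$. Thus $A$ passes over $B$ at $q$ if and only if $(p,q)\in X(D)$.

Applying Lemma 3.2 and summing over $p$ gives $u_\Delta(K)\le|X(D)|$. Switching all crossings interchanges $X$ and $X'$, and mirroring does not change $u_\Delta$. This gives the other bound. $\square$

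**Proof of Theorem 1.1.** In a positive diagram all terms of (2) equal $1$, so $|X(D)|=v_2$.

If $D$ has one negative crossing, put the base point immediately before its overpass. This crossing is then descending, and is met before any ascending one. So it belongs to no pair in $X(D)$, and again $|X(D)|=v_2$.

In both cases Theorem 3.1 gives $u_\Delta\le v_2$. The reverse inequality is (1). $\square$

**Remark 3.1.** The same proof works if the overpasses of all negative crossings lie on one arc without underpasses: put the base point at the start of that arc. These are the weakly successively almost positive diagrams of [IS].

**Example 3.1.** The knot $10_{145}$ is almost positive up to mirroring [St1], and has $u_\Delta=5$. The $(2,13)$-cable of the positive trefoil is algebraic, and has $u_\Delta=4+21=25$.

**Corollary 3.1.** If $K$ is a connected sum of positive knots, almost positive knots and their mirror images, then $u_\Delta(K)=v_2(K)$. In particular, $u_\Delta$ is additive on such knots.

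**Proof.** Untie the summands separately. Then use (1), together with the additivity and mirror invariance of $v_2$. $\square$

By contrast, the ordinary unknotting number is not additive on the $(2,7)$-torus knot and its mirror image [BH].

**Corollary 3.2.** If $K$ has a diagram of $c$ crossings, $k$ of them negative, then
$$v_2(K)\le u_\Delta(K)\le v_2(K)+k(c-k).$$

**Proof.** At most $k(c-k)$ mixed pairs have $w_pw_q=-1$. So (2) gives $|X|+|X'|\le2v_2+2k(c-k)$. $\square$

**Proof of Theorem 1.2.** We count as in [PV2]. If $j$ crossings are ascending, then $|X|+|X'|\le j(c-j)\le c^2/4$. Now apply Theorem 3.1. The $(2,c)$-torus knot has $v_2=(c^2-1)/8$, so it attains the bound by (1). $\square$

## 4. Moves of higher degree

A *$C_k$-tree* for a tangle $\tau$ is a simple strict tree clasper $T$ of degree $k$ in the sense of [Ha]. It is a thickened unitrivalent tree with $k-1$ nodes and $k+1$ disc leaves. Each leaf is pierced once by $\tau$, and $T$ is otherwise disjoint from $\tau$.

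Surgery along $T$ changes $\tau$ within a regular neighbourhood of $T$, giving a tangle $\tau^T$. This is a *$C_k$-move*, and its inverse is again a $C_k$-move [Ha, §3]. We use the following results.

**(H1)** ([Go], [Ha, Theorems 1.1 and 5.4]) Two knots are related by $C_n$-moves if and only if their Vassiliev invariants of degree less than $n$, with values in any abelian group, agree. The equivalence classes form an abelian group under connected sum.

**(H2)** ([Ha, Theorem 4.3]) Let $T$ be a $C_k$-tree for a tangle $\tau$ in a compact oriented 3-manifold $N$. Let $T'$ arise by passing an edge of $T$ through $\tau$ or through an edge of $T$. Then $\tau^T$ and $\tau^{T'}$ are related by $C_{k+1}$-moves and isotopies in $N$ that fix $\partial N$.

Write $d_n(K,K')$ for the least number of $C_n$-moves from $K$ to $K'$. Adding the same connected summand to both knots does not increase $d_n$.

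**Definition 4.1.** In a *diagram* of a pair $(K,T)$, the nodes are drawn as trivalent vertices and the edges as curves with blackboard thickening. Each leaf is a small circle around a strand, possibly with a half twist next to it. The *size* of the diagram is the number of crossings among the strands of $K$ and the edges of $T$.

In this section $c\ge1$, and the constants in $O(\cdot)$ depend only on the degrees $k$ and $n$.

**Lemma 4.1.** Let $T$ be a $C_k$-tree for $K$, given by a diagram of size at most $c$. By isotopies and $O(c)$ crossing switches, $T$ can be turned into a tree $T^*$ with $K^{T^*}=K\#J$, so that:

1. each switch involves an edge of the tree, and is made in a diagram of size $O(c)$;
2. $J$ arises from the unknot by one $C_k$-move, and lies in a finite set depending only on $k$.

**Proof.** Choose a small disc $E$ in the projection sphere that meets the diagram in a short arc of $K$. Slide the leaves one after another along $K$ into $E$, without letting them pass each other. Then slide the nodes one after another along edges into $E$.

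Each slide drags at most two edges along an embedded arc of $K\cup T$. So it increases the size by at most a constant factor and an additive constant. There are $2k$ slides, and the size remains $O(c)$. The picture inside $E$ is now one of finitely many. Outside $E$, the tree consists of a bounded number of arcs with ends on $\partial E$.

Order these arcs. Switch crossings so that each arc is descending, passes over $K$, and passes over all later arcs. This takes $O(c)$ switches, none at a self-crossing of $K$.

The arcs are now unknotted, and lie at separate levels above $K$ over the disc complementary to $E$. They can therefore be isotoped to run alongside $\partial E$, with $O(c)$ curls recording their thickening. Two opposite curls on an arc cancel, and two equal curls cancel after one switch. After $O(c)$ further switches, each arc has at most one curl.

The part of $K$ outside $E$ lies below the tree, and its knotting can be shrunk into a small ball. So surgery gives $K\#J$, where $J$ is the result of the same surgery on the unknot. The knot $J$ depends only on the picture in $E$, the ends and order of the arcs, and the remaining curls. $\square$

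**Lemma 4.2.** Let the $C_k$-trees $T$ and $T'$ differ by the switch of one crossing involving an edge, in a diagram of size at most $c$. Then there are knots
$$K^T=L_0,\ L_1,\ \dots,\ L_s=K^{T'},\qquad s=O(1),$$
with $L_{i-1}=L_i^{S_i}$, where $S_i$ is a $C_{k+1}$-tree and $(L_i,S_i)$ has a diagram of size $O(c)$.

**Proof.** Take a small ball around each leaf, each node and the switched crossing. Join these balls by thin tubes along the edges, and call the union $N$. It contains both $T$ and $T'$. It meets $K$ in one arc for each leaf, and in one more arc if the switched crossing involves $K$.

Consider $(N,K\cap N,T,T')$ abstractly, remembering the projection of each ball and the thickening of each tube. There are only finitely many such models.

For each model, choose once and for all a sequence of tangles and $C_{k+1}$-trees as in (H2). Place each tangle, together with its tree, so that it has a diagram in each ball and runs through each tube as a flat bundle of parallel strands. Only finitely many choices have been made. So the length of the sequences, the number of crossings in the balls and the number of strands in the tubes are bounded in terms of $k$.

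Now put the model back into $S^3$. Every crossing of the given diagram outside the balls yields a bounded number of crossings. The resulting diagrams have size $O(c)$. $\square$

The two lemmas trade one tree for $O(c)$ trees of the next degree. We convert each of these completely into connected summands before creating the next one. This keeps all diagrams in the argument of size $O(c)$.

**Proposition 4.1.** Let $1\le k\le n$. There is a finite set $\mathcal J_{k,n}$ of knots with the following property. If $T$ is a $C_k$-tree and $(K,T)$ has a diagram of size at most $c$, then
$$d_n(K^T,K\#J)=O(c^{n-k})$$
for some connected sum $J$ of $O(c^{n-k})$ knots from $\mathcal J_{k,n}$.

**Proof.** We use downward induction on $k$. For $k=n$, take $J$ to be the unknot.

Let $k<n$. Lemmas 4.1 and 4.2 give a sequence
$$K^T=L_0,\ L_1,\ \dots,\ L_s=K\#J_0,\qquad s=O(c).$$
Here $J_0$ lies in a fixed finite set, and $L_{i-1}=L_i^{S_i}$ for a $C_{k+1}$-tree $S_i$ in a diagram of size $O(c)$. By induction,
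$$d_n(L_{i-1},L_i\#J_i)=O(c^{n-k-1}),$$
where $J_i$ is a sum of $O(c^{n-k-1})$ knots from $\mathcal J_{k+1,n}$.

Add $J_1\#\cdots\#J_{i-1}$ to both knots in this estimate, and sum over $i$. This gives the claim with $J=J_0\#J_1\#\cdots\#J_s$. $\square$

**Proof of Theorem 1.3.** *The upper bound.* List the knots in $\mathcal J_{1,n}$ as $F_1,\dots,F_r$. For $x\in\mathbb Z_{\ge0}^r$, let $F(x)$ be the connected sum with $x_i$ copies of $F_i$, and put $|x|=\sum x_i$.

Let $K$ and $K'$ be as in the theorem. Each is untied by at most $c$ switches in its diagram. These are $C_1$-moves in diagrams of size $O(c)$. Applying Proposition 4.1 to each switch and summing as above, we find $x$ and $y$ such that
$$|x|,\quad |y|,\quad d_n(K,F(x)),\quad d_n(K',F(y))$$
are all $O(c^n)$.

By (H1), the pair $(x,y)$ belongs to
$$M=\{(x',y')\in\mathbb Z_{\ge0}^{2r}: d_n(F(x'),F(y'))<\infty\},$$
and $M$ is the intersection of $\mathbb Z_{\ge0}^{2r}$ with a subgroup of $\mathbb Z^{2r}$. By Dickson's lemma, $M\setminus\{0\}$ has finitely many minimal elements in the coordinatewise order. They generate $M$, because a non-negative difference of two elements of $M$ lies in $M$.

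Let $B$ be the largest value of $d_n(F(x'),F(y'))$ on these generators. Since $(x,y)$ is a sum of at most $|x|+|y|$ generators,
$$d_n(F(x),F(y))\le B(|x|+|y|)=O(c^n).$$
Hence $d_n(K,K')=O(c^n)$.

*The exponent.* First we check that a $C_n$-move changes a rational Vassiliev invariant $v$ of degree $n$ by a bounded amount. Normalize $v$ to vanish on the unknot. By Lemma 4.1, (H2) and (H1), we have $v(K^T)=v(K\#J)$, where $J$ lies in a finite set and is one $C_n$-move from the unknot. The invariant $L\mapsto v(K\#L)-v(L)$ has degree less than $n$. So it takes the same value on $J$ as on the unknot, and
$$v(K^T)-v(K)=v(J).$$

For the examples we use braid commutators, as in [Sta]. In the pure braid group on strands $0,1,\dots,n$, let $a_i$ be the standard generator linking strands $0$ and $i$. Put
$$W_m=[a_1^m,[a_2^m,\dots,[a_{n-1}^m,a_n^m]\dots]].$$
Let $\beta$ be the product of the Artin generators, each taken once, whose closure visits the strands in the order $0,1,\dots,n$. Let $K_m$ be the closure of $W_m\beta$. Then $K_0$ is the unknot, and $K_m$ has $O(m)$ crossings.

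Write $t_i=a_i-1$, and let $I$ be the augmentation ideal of the integral group ring. Then
$$W_m-1\equiv m^n\,[t_1,[t_2,\dots,[t_{n-1},t_n]\dots]]\pmod{I^{n+1}},$$
with ring commutators on the right. An invariant of degree $j$ vanishes on the closures of $I^{j+1}\beta$. So $K_m$ has the same invariants of degree less than $n$ as the unknot.

To a chord diagram with $n$ chords assign the coefficient of $z$ in the chromatic polynomial of its intersection graph. This satisfies the four-term relation [CDL]. It vanishes on diagrams with an isolated chord, since for $n\ge2$ their graphs are disconnected. By Kontsevich's theorem (see [BN1]) it is the weight system of a rational invariant $v$ of degree $n$, which we normalize as above.

A monomial in the commutator gives the chord diagram in which chord $i$ joins strands $0$ and $i$. For $i<j$, chords $i$ and $j$ intersect exactly if $t_i$ precedes $t_j$. Let $Y$ be a monomial containing each of $t_{i+1},\dots,t_n$ once. Then chord $i$ meets all other chords in $t_iY$, and none in $Yt_i$. Bracketing with $t_i$ therefore acts on chromatic polynomials by
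$$f(z)\longmapsto zf(z-1)-zf(z).$$
This map sends $z$, the polynomial of a single chord, to $-z$. Hence $|v(K_m)|=m^n$, and $d_n(K_m,K_0)$ is at least a positive constant times $m^n$. $\square$

## 5. Two further inequalities

For the first inequality we use the loop move of [St2, St1], and compare its effects on $lk$ and on $v_2$.

**Proof of Theorem 1.4.** There are $2v_2$ mixed pairs, which gives the lower bound. For the upper bound we use induction on the number of crossings. The diagram without crossings is clear.

Choose a crossing $a$ such that an arc $\ell$ between its two passages has no self-crossing. Then $\ell$ projects to a simple closed curve. Erasing $\ell$ leaves a positive knot diagram $D'$. Its Gauss diagram arises by deleting $a$ and the other crossings $y_1,\dots,y_{2h}$ on $\ell$.

Put the base point immediately before the start of $\ell$, and number the $y_i$ in the order of their second passages. The rest of the knot crosses $\ell$ alternately inwards and outwards. Since all crossings are positive, the $y_i$ are alternately ascending and descending.

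We claim that at least a fifth of the linked pairs lost in passing to $D'$ are mixed. There are two kinds of lost pairs.

*Case 1. Pairs $(z,y_i)$, where $z$ is $a$ or a crossing of $D'$.* For fixed $z$, the $y_i$ linked with $z$ have consecutive indices. They are even in number, being the intersections of a closed curve with $\ell$. So exactly half of these pairs are mixed.

*Case 2. Pairs $(y_i,y_j)$ with $i<j$.* Such a pair is linked exactly if $y_i$ precedes $y_j$ on $\ell$. A linked pair is mixed exactly if $j-i$ is odd.

Suppose that the pair is linked and $j-i=2d$. Put $l=i+d$ if $d$ is odd, and $l=i+d-1$ if $d$ is even. Then $i<l<j$, and both $l-i$ and $j-l$ are odd. On $\ell$, either $y_i$ precedes $y_l$, or $y_l$ precedes $y_j$. So at least one of $(y_i,y_l)$ and $(y_l,y_j)$ is a mixed pair. Assign $(y_i,y_j)$ to one such pair.

Consider a mixed pair whose indices differ by $e$. It can serve as $(y_i,y_l)$ only for $d\in\{e,e+1\}$, and as $(y_l,y_j)$ only for $d\in\{e-1,e\}$. So at most four pairs are assigned to it. This proves the claim.

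By (2), the number of lost mixed pairs is $2v_2(D)-2v_2(D')$. Hence
$$lk(D)-lk(D')\le10\,\bigl(v_2(D)-v_2(D')\bigr),$$
which completes the induction. $\square$

**Corollary 5.1.** Any positive diagram $D$ of $K$ satisfies $lk(D)/10\le u_\Delta(K)\le lk(D)/2$. $\square$

**Remark 5.1.** We do not expect the constant 10 to be optimal. The largest value of $lk/v_2$ reported in [St1] is $64/15$.

**Proof of Theorem 1.5.** Let $\varepsilon_{pq}=-\varepsilon_{qp}\in\{0,\pm1\}$ be the intersection number of the arrows $p$ and $q$, regarded as oriented segments in the disc. Form a directed graph on the crossings, with $p\to q$ if $\varepsilon_{pq}=1$.

There are four kinds of connected induced subgraphs on three vertices. Denote the sum of $w_pw_qw_r$ over each kind as follows:

- $C$ for the cyclically oriented triangles;
- $T$ for the other triangles;
- $P$ for the directed paths $q\to p\to r$;
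- $Q$ for the other paths.

Put $R=\frac12\sum(w_p+w_q)$, summed over the linked pairs. Then (3) reads
$$4v_3=C+T+Q+R.$$

Smooth a crossing $p$. The linking number of the two components can be counted at the crossings where either given component is on top. Therefore $\sum_q\varepsilon_{pq}w_q=0$. Squaring, multiplying by $w_p/2$ and summing over $p$ gives
$$0=R+Q-P+T-3C.$$
Subtracting, we obtain a symmetrized form of the degree 3 formula of [PV1]:
$$v_3=C+\tfrac14P.$$

Now complete the graph to a tournament by orienting each missing edge at random. Cyclic triangles remain cyclic, and each induced directed path on three vertices becomes a cyclic triangle with probability $1/2$. So $|v_3|$ is at most the expected number of cyclic triangles.

By the classical count, a tournament with out-degrees $d_1,\dots,d_c$ has
$$\binom c3-\sum_i\binom{d_i}2\ \le\ \binom c3-\frac{c(c-1)(c-3)}8\ =\ \frac{c(c^2-1)}{24}$$
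cyclic triangles. The inequality holds by convexity, since the mean of the $d_i$ is $(c-1)/2$. This proves the bound.

In the standard diagram of the positive $(2,c)$-torus knot all pairs are linked. So (3) gives $4v_3=\binom c3+\binom c2$, and equality holds. $\square$

## 6. A question

Let $K$ be a positive knot and $m=v_2(K)$. By (H1), $K$ is related by $C_3$-moves to the connected sum $\#^m3_1$ of $m$ positive trefoils, which has $v_3=m$. Theorem 1.1 suggests that Fiedler's sum might count these moves exactly. Our argument in degree 3 is not precise enough to decide this.

**Question 6.1.** Does every positive knot $K$ satisfy
$$d_3\bigl(K,\ \#^{v_2(K)}3_1\bigr)=|v_3(K)-v_2(K)|\,?$$
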